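# Ultraviolet finite nonlocal chiral quark model with the pressure and the CFL gap of weakly coupled QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a three-flavor nonlocal NJL model that is ultraviolet finite, has medium-independent interactions, and agrees quantitatively with weakly coupled QCD at high densities. Its vector and diquark channels contain a continuous distribution of momentum cutoffs. For cold massless quarks at large chemical potential $\mu$, we prove that the mean-field ground state is color-flavor locked. Its pressure is the perturbative pressure of any prescribed order, including the four-loop one, plus the condensation term $3\mu^2\Delta^2/\pi^2$. The speed of sound and the interaction measure have their perturbative expansions, and the gap $\Delta$ has the QCD exponent and prefactor. This is impossible with finitely many ultraviolet finite form factors, for which the gap cannot even stay above an inverse power of $\mu$. The new interaction can be added to the Gaussian model used for neutron stars with an arbitrarily small change of its equation of state at stellar densities.

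## I. Introduction

Asymptotic freedom makes cold quark matter calculable at large quark chemical potential $\mu$. For three massless flavors, quantum chromodynamics (QCD) gives the pressure of the unpaired phase as

$$
p_{\rm pert}=p_{\rm free}\Big[1-\frac{2\alpha_s}{\pi}+\dots\Big],\qquad p_{\rm free}=\frac{3\mu^4}{4\pi^2}. \tag{1}
$$

The dots stand for a polynomial in $\alpha_s=g_s^2/4\pi$ and $\ln\alpha_s$. It starts at order $\alpha_s^2\ln\alpha_s$ [1] and is now complete through order $\alpha_s^3$ [2,3]. The ground state is the color-flavor-locked (CFL) superconductor [4,5]. Its weak-coupling octet gap is [6,7]

$$
\Delta_w=\frac{b\,\mu}{g_s^5}\exp\Big(-\frac{3\pi^2}{\sqrt2\,g_s}\Big),\qquad
b=2^{-1/3}\,512\pi^4\Big(\frac23\Big)^{5/2}e^{-(\pi^2+4)/8}, \tag{2}
$$

and pairing adds $3\mu^2\Delta_w^2/\pi^2$ to the pressure at leading order [5].

These results do not reach the densities of neutron stars (NSs), where models of the Nambu–Jona-Lasinio (NJL) type are used instead. Ivanytskyi [8] formulated a three-flavor NJL model whose scalar, vector and diquark channels share one nonlocal form factor. It needs no cutoff, remains paired at all high densities, and reaches the conformal speed of sound from below. It has since been used in Bayesian studies of hybrid NSs [9].

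The agreement of that model with QCD is only qualitative. With the Gaussian form factor its gap vanishes double exponentially, whereas $\Delta_w$ grows without bound. It was further argued in Ref. [8] that no form factor which keeps the model finite can reproduce either the gap (2) or the perturbative speed of sound.

Other NJL-type approaches also fall short of this goal. The conformal limit can be restored by medium-dependent couplings [10,11] or by a dynamical quark interaction [12]. In the renormalization-group consistent NJL model [13] and the quark-meson-diquark model [14], the gap saturates at a constant. Gap equations with explicit gluon exchange do describe the weak-coupling regime [15], but their interaction is retarded and screened by the medium. To our knowledge, no NJL model with a fixed interaction has been shown to reproduce Eqs. (1) and (2).

In this work we construct such a model. We show that the obstruction found in Ref. [8] persists for any finite number of form factors and disappears for a continuum of them. Equations (1) and (2) are inputs of the construction. What we prove is that a finite, static, medium-independent interaction has a mean-field ground state that obeys both.

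Several ingredients have precedents. Our kernels depend on the larger of two momenta, as in the Higashijima–Miransky approximation [16]. A running tail was attached to a single form factor in Ref. [17]. We separate the shape of the gap from its amplitude following Ref. [18], and the role of the second Born term in the prefactor is known from rigorous BCS theory [19]. CFL pairing was compared with other patterns at weak coupling in Ref. [20].

Section II defines the model and Section III derives its high density behavior. Section IV treats NS densities, and Section V concludes. Appendix A solves the mean-field equations, and Appendix B proves the obstruction.

## II. Nonlocal NJL model with a distribution of cutoffs

We consider three massless flavors at zero temperature. For a family of real instantaneous form factors $g_r$, the vector and diquark currents are

$$
\begin{aligned}
j^r_\mu(x)&=\int dz\,g_r(z)\,\bar q(x+\tfrac z2)\gamma_\mu q(x-\tfrac z2),\\
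d^r_{ab}(x)&=\int dz\,g_r(z)\,\bar q(x+\tfrac z2)\,i\gamma_5\tau_a\lambda_b\,q^c(x-\tfrac z2).
\end{aligned} \tag{3}
$$

Here $\tau_a$ and $\lambda_b$, with $a,b=2,5,7$, are the antisymmetric flavor and color Gell-Mann matrices. The Lagrangian is

$$
\mathcal L=\bar q(i\gamma^\nu\partial_\nu+\mu\gamma_0)q+\mathcal L_S-\sum_rG_V^r\,j^r_\nu j^{r\nu}+3\sum_rG_D^r\sum_{a,b}d^{r\dagger}_{ab}d^r_{ab}. \tag{4}
$$

All couplings are positive constants, and the sum over $r$ may include an integral. The scalar term $\mathcal L_S$ is that of Ref. [8], with coupling $G_S$ and form factor $g(k)=e^{-k^2/\Lambda^2}$. Keeping only the component $g_r=g$, with couplings $G_V$ and $G_D$, gives the model of Ref. [8]. We call it the Gaussian model.

We work in the mean-field approximation with homogeneous fields. These are a flavor singlet scalar $\sigma$, vector fields $\omega_r$, and *arbitrary* complex $3\times3$ diquark matrices $\Delta_r$. They enter the quark propagator through

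$$
M_k=\sigma g(k),\qquad V_k=-\sum_r\omega_rg_r(k),\qquad \Delta_k=\sum_r\Delta_rg_r(k). \tag{5}
$$

Let $\xi_\pm=\sqrt{k^2+M_k^2}\mp(\mu-V_k)$, $\mathcal M_k=\sum_{a,b}(\Delta_k)_{ab}\tau_a\lambda_b$, $\|\Delta\|^2=\frac13{\rm tr}\,\Delta^\dagger\Delta$ and $\int_k=\int d^3k/(2\pi)^3$. The symmetric matrix $\mathcal M_k$ can be diagonalized by a unitary rotation of the quark fields. Bosonizing each component as in Ref. [8] therefore gives the thermodynamic potential

$$
\Omega=-\int_k(Q_k-18k)+\frac{\sigma^2}{4G_S}-\sum_r\frac{\omega_r^2}{4G_V^r}+\sum_r\frac{\|\Delta_r\|^2}{4G_D^r},\qquad
Q_k=\sum_\pm{\rm tr}\sqrt{\xi_\pm^2+\mathcal M_k^\dagger\mathcal M_k}. \tag{6}
$$

We admit all fields for which the two sums over $r$ are finite. The equilibrium potential and the pressure are

$$
\bar\Omega(\mu)=\inf_{\sigma,\Delta}\,\sup_\omega\,\Omega,\qquad p(\mu)=\bar\Omega(0)-\bar\Omega(\mu). \tag{7}
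$$

In the CFL state each $\Delta_r$ is a real multiple of the unit matrix, and we use the same symbol for this multiple. Then $Q_k=Q(\Delta_k^2)$, where

$$
Q(s)=\sum_\pm\Big(8\sqrt{\xi_\pm^2+s}+\sqrt{\xi_\pm^2+4s}\Big). \tag{8}
$$

Define the quark number distribution $\nu_k=-\partial Q_k/\partial V_k$ and the function $R_k=Q'(\Delta_k^2)/6$. The stationarity conditions read

$$
\omega_r=-2G_V^r\int_kg_r\nu_k,\qquad \Delta_r=24G_D^r\int_kg_rR_k\Delta_k. \tag{9}
$$

They involve only the kernels $U(k,q)=\sum_rG_V^rg_r(k)g_r(q)$ and $K(k,q)=\sum_rG_D^rg_r(k)g_r(q)$, since they are equivalent to

$$
V_k=2\int_qU(k,q)\nu_q,\qquad \Delta_k=24\int_qK(k,q)R_q\Delta_q. \tag{10}
$$

The Fermi momentum $k_F$ is the zero of $\xi_+$. We write $\Delta_F$ for the gap at $k=k_F$.

A finite number of form factors cannot reproduce QCD. In that case the vacuum diquark loops $\int_kg_r^2/k$ converge only if

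$$
\int_0^\infty dk\,k\,K(k,k)<\infty , \tag{11}
$$

and $U$ obeys the same condition when the channels share their form factors. Appendix B shows that this excludes the $\alpha_s$ term of Eq. (1). It also shows that, for a regular Fermi surface, Eq. (11) excludes any gap that stays above an inverse power of $k_F$.

For a continuum of form factors, however, Eq. (11) is not needed for finiteness. We keep the Gaussian component and add one sharp form factor $\theta(\Lambda'-k)$ for every $\Lambda'>0$. Its couplings are $-u'(\Lambda')\,d\Lambda'$ and $-v'(\Lambda')\,d\Lambda'$, where $u$ and $v$ decrease to zero. The kernels become

$$
U=G_Vg(k)g(q)+u(\max(k,q)),\qquad K=G_Dg(k)g(q)+v(\max(k,q)). \tag{12}
$$

The new vector kernel can be read off from the equation of state (EoS). Acting alone on a filled Fermi sphere of density $n=3k_F^3/\pi^2$, it gives exactly

$$
\mu=k_F+2u(k_F)\,n. \tag{13}
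$$

We therefore truncate Eq. (1) at any order from $\alpha_s$ on and define two functions $w$ and $\kappa$ by

$$
\frac{dp_{\rm pert}}{d\mu}\bigg|_{\mu=k[1+w(k)]}=\frac{3k^3}{\pi^2},\qquad
\frac1{2\kappa(k)}=\ln\frac{2^{2/3}k}{e\,\Delta_w(k)}. \tag{14}
$$

At leading order $w=2\alpha_s/3\pi$ and $\kappa=g_s/(3\sqrt2\pi^2)$. The model is completed by

$$
u(k)=\frac{\pi^2}{6}\,\frac{w(k+\Lambda_*)}{(k+\Lambda_*)^2},\qquad
v(k)=\frac{\pi^2}{12}\,\frac{\kappa(k+\Lambda_*)}{(k+\Lambda_*)^2}, \tag{15}
$$

where $\Lambda_*$ is a fixed, sufficiently large scale.

For $\alpha_s$ we take the usual finite sum of terms $L^{-i}\ln^jL$, beginning with $4\pi/9L$, where $L=\ln(k^2/\Lambda_{\rm QCD}^2)$. The first relation in Eq. (14) is a small analytic perturbation of $\ln\mu=\ln k$. Hence $w$ and $\kappa$ are analytic for large $|k|$ in the sector $|\arg k|<\pi/4$, where they satisfy

$$
|\kappa|^2\asymp|w|\asymp|L|^{-1},\qquad |k\kappa'|\le C|\kappa|^3,\qquad |kw'|\le C|w|^2. \tag{16}
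$$

Here and below $C$ and $c$ denote positive constants. Equation (16) makes $u$ and $v$ positive and strictly decreasing, so all the added couplings are positive. The value of $b$ plays no role in what follows, and any other positive prefactor can be used.

To see that the model is finite, write $\Delta_k=\Delta_Gg(k)+B_k$, where $B_k$ comes from the new components. Their contribution to the last sum in Eq. (6) is $N/4$, with $N=\int dk\,\|B'_k\|^2/|v'(k)|$. The Cauchy–Schwarz and Hardy inequalities give

$$
\|B_k\|^2\le v(k)N,\qquad \int dk\,k\|B_k\|^2\le\int dk\,k^3\|B'_k\|^2\le C\kappa(\Lambda_*)N. \tag{17}
$$

The field $V_k$ is bounded by the same Cauchy–Schwarz argument. Thus $0\le Q_k-18k\le C(M_k^2+\|\Delta_k\|^2)/k$ at large $k$, and the integral in Eq. (6) converges for all admitted fields. No cutoff is required, and nothing is subtracted beyond the free vacuum energy.

The diagonal $K(k,k)\propto g_s/k^2$ is precisely the behavior that led to a divergence in Ref. [8]. The difference lies off the diagonal, where the kernel (12) falls as $k^{-2}$ at fixed $q$ and the separable kernel falls only as $k^{-1}$.

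## III. The model at high densities

Our main result holds for any fixed $G_S$, $G_V$, $G_D$ and $\Lambda$. For all sufficiently large $\mu$, the model defined by Eqs. (12)–(15) has the following properties.

(i) The infimum in Eq. (7) is attained at $\sigma=0$ by a CFL state. The minimizer is unique up to color and baryon number rotations.

(ii) The gap and the pressure are

$$
\Delta_F=\Delta_w(\mu)\,[1+O(g_s)],\qquad
p=p_{\rm pert}(\mu)+\frac{3\mu^2\Delta_F^2}{\pi^2}\,[1+O(\alpha_s)]. \tag{18}
$$

(iii) Let $\varepsilon$ be the energy density. The squared speed of sound $c_S^2=dp/d\varepsilon$ and the interaction measure $\delta=1/3-p/\varepsilon$ obey

$$
c_S^2=c^2_{S,\rm pert}+O(\Delta_w^2/\mu^2),\qquad \delta=\delta_{\rm pert}+O(\Delta_w^2/\mu^2). \tag{19}
$$

The ratio $\Delta_w/\mu$ vanishes faster than any power of $\alpha_s$, so Eq. (19) is an agreement to all orders contained in $p_{\rm pert}$.

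We begin with a solution of Eq. (10) at $\sigma=0$. To control derivatives with respect to $\mu$, we let the Fermi momentum be complex: $k_F=Pe^z$, with $P$ large and $|z|<1/2$. Momentum integrals run along $k=k_Fx$, $x>0$. Set

$$
\kappa=\kappa(P),\qquad D_0=\frac{\Delta_w(P)}P,\qquad f_0(x)=\frac1{\max(x,1)^2},\qquad \rho(x)=\frac{|x-1|^{1/2}}{(1+x)^2}.
$$

Since $\ln(1/D_0)\asymp\sqrt{\ln P}$, the quantity $1/P$ is smaller than any power of $D_0$, and $D_0$ is smaller than any power of $\kappa$.

Appendix A constructs a solution that is analytic in $z$ and satisfies, uniformly in $x$ and $z$,

$$
\begin{gathered}
\Delta_k=\Delta_F[f_0+O(\kappa)\rho],\qquad \Delta_F=k_FD_0[1+O(\kappa)],\\
\xi_+=(k-k_F)[1+O(\kappa^2)],\qquad V_k=O(\kappa^2P),\\
\mu=k_F[1+w(k_F)+O(\kappa^2D_0)].
\end{gathered} \tag{20}
$$

For real $z$ the solution is real and $\Delta_k>0$ at all momenta. As $\ln(\mu/P)=z+O(\kappa^2)$, the relation between $z$ and $\mu$ can be inverted on a disc $|\mu/P-1|<c$, with real values corresponding to real values. Choosing $P=\mu$ gives a solution at every large $\mu$, and this solution obeys the first relation in Eq. (18).

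Next we show that this solution, marked by a star, is the ground state. The potential is concave in $\omega$, so $\omega^*$ maximizes it at $(\sigma,\Delta)=(0,\Delta^*)$. It is therefore enough to prove that

$$
\Omega(\sigma,\Delta,\omega^*)\ge\Omega^*\equiv\Omega(0,\Delta^*,\omega^*) \tag{21}
$$

for all $\sigma$ and $\Delta$. We treat in turn the scalar field, the color-flavor structure and the momentum dependence.

A singular value $a$ of $\mathcal M_k$ contributes $F(\epsilon)=\sum_\pm\sqrt{(\epsilon\mp\mu_k)^2+a^2}$ to $Q_k$. Here $\epsilon=\sqrt{k^2+M_k^2}$, and $\mu_k=\mu-V_k^*\ge\mu/2$ by Eq. (20). With $S(t)=t/\sqrt{t^2+a^2}$,

$$
F'(\epsilon)=S(\mu_k+\epsilon)-S(\mu_k-\epsilon)\le\min(2,\,4\epsilon/\mu_k). \tag{22}
$$

This follows from $|S|\le1$ and, for $\epsilon\le\mu_k/2$, from $S'(t)\le1/|t|$. Summing over the nine singular values, we find that $\sigma$ raises $Q_k$ by at most $36\sigma^2g^2/\mu$.

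At a fixed momentum, unitary color and flavor rotations bring $\Delta_k$ to the form ${\rm diag}(\Delta_1,\Delta_2,\Delta_3)$ with $\Delta_i\ge0$. Up to an overall sign, $\mathcal M_k$ then consists of three $2\times2$ blocks with eigenvalues $\pm\Delta_i$ and one $3\times3$ block. The characteristic polynomial of the latter is $t^3-3st-2\Delta_1\Delta_2\Delta_3$, where $s=\|\Delta_k\|^2$. For $y>0$, the inequality of arithmetic and geometric means gives

$$
\begin{aligned}
\det(y+\mathcal M_k^\dagger\mathcal M_k)&=\prod_i(y+\Delta_i^2)^2\,\big[y(y+3s)^2+4\Delta_1^2\Delta_2^2\Delta_3^2\big]\\
&\le(y+s)^6\big[y(y+3s)^2+4s^3\big]=(y+s)^8(y+4s).
\end{aligned} \tag{23}
$$

Equality holds only if $\Delta_1=\Delta_2=\Delta_3$. Now use the representation

$$
\sqrt{\xi^2+a^2}=|\xi|+\frac1\pi\int_0^\infty dt\,\ln\Big(1+\frac{a^2}{t^2+\xi^2}\Big).
$$

With $y=t^2+\xi_\pm^2$, Eq. (23) yields

$$
Q_k\le Q(\|\Delta_k\|^2). \tag{24}
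$$

Thus CFL is the best pattern at each momentum, at any coupling strength.

Finally, $Q(s)$ is strictly concave, so

$$
Q(\|\Delta_k\|^2)\le Q(\Delta_k^{*2})+6R_k^*\big(\|\Delta_k\|^2-\Delta_k^{*2}\big). \tag{25}
$$

All form factors are nonnegative, and all $\Delta_r^*$ are positive by Eq. (9). The Cauchy–Schwarz inequality then gives $\|\Delta_k\|^2\le\Delta_k^*\sum_rg_r(k)\|\Delta_r\|^2/\Delta_r^*$. Multiplying by $6R_k^*$, integrating and using Eq. (9), we obtain

$$
6\int_kR_k^*\|\Delta_k\|^2\le\sum_r\frac{\|\Delta_r\|^2}{4G_D^r}, \tag{26}
$$

with equality at $\Delta=\Delta^*$. This step is the Schur test for a positive kernel.

Combining Eqs. (22)–(26),

$$
\Omega(\sigma,\Delta,\omega^*)-\Omega^*\ge\sigma^2\Big(\frac1{4G_S}-\frac{36}\mu\int_kg^2\Big), \tag{27}
$$

which proves Eq. (21) at large $\mu$. Equality in Eq. (21) requires $\sigma=0$. Equality in Eq. (26) requires $\Delta_r=\Delta_r^*X$ with one matrix $X$, because all form factors overlap at small $k$. Equality in Eqs. (24) and (25) makes $X$ unitary. This proves (i).

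We now evaluate $\Omega^*$ and drop the stars. Let $\nu^0_k=18\,\theta(k_F-k)$, $n_0=3k_F^3/\pi^2$, $\delta\nu=\nu-\nu^0$ and $\langle\nu,U\nu\rangle=\int_k\int_q\nu_kU\nu_q$. By Eq. (9), the two sums over $r$ in Eq. (6) equal $\langle\nu,U\nu\rangle$ and $\int_k\Delta_k^2Q'$. Moreover, $Q(0)-18k=-\nu_k^0\,\xi_+$. Using $V=2U\nu$, we arrive at the exact relation

$$
-\Omega^*=\mu n_0-\varepsilon_0+\langle\delta\nu,U\delta\nu\rangle+\int_k\big[Q(\Delta_k^2)-Q(0)-\Delta_k^2Q'(\Delta_k^2)\big], \tag{28}
$$

where $\varepsilon_0=\int_kk\nu_k^0+\langle\nu^0,U\nu^0\rangle$. The estimates below also hold for complex $z$, with $|\xi_\pm|$ continued analytically at fixed $x$.

The Gaussian part of $\varepsilon_0$ is bounded. By Eqs. (13) and (15), the derivative of the remaining part with respect to $n_0$ is $\mu_P+O(1)$, where $\mu_P=k_F[1+w(k_F)]$. Equation (14) then gives $\varepsilon_0=\mu_Pn_0-p_{\rm pert}(\mu_P)+O(P^3)$. Since $n_0=p'_{\rm pert}(\mu_P)$ and $\mu-\mu_P=O(\kappa^2D_0P)$,

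$$
\mu n_0-\varepsilon_0=p_{\rm pert}(\mu)+O(\kappa^4D_0^2P^4). \tag{29}
$$

The third term in Eq. (28) is $O(\kappa^2D_0^2P^4)$ by Eq. (A4).

In the last term, a branch with gap $a$ and energy $E=\sqrt{\xi^2+a^2}$ contributes

$$
E-|\xi|-\frac{a^2}{2E}=\frac{a^4}{2E(E+|\xi|)^2}. \tag{30}
$$

Antiquarks and the region $|x-1|>D_0^{1/2}$ give $O(D_0^3P^4)$. In the remaining region Eq. (20) allows us to set $\xi_+=k-k_F$ and $\Delta_k=\Delta_F$, with relative error $O(\kappa^2)$. The integral of Eq. (30) over all $\xi$ is $a^2/2$. The octet and the singlet therefore give

$$
\frac{k_F^2}{2\pi^2}\,\frac{(8+4)\Delta_F^2}{2}\,[1+O(\kappa^2)].
$$

The constant $\bar\Omega(0)$ is finite, as shown in Section IV, and is negligible here. Since $\kappa^2\asymp\alpha_s$, this completes the proof of (ii).

The difference $p-p_{\rm pert}$ has thus been continued to the disc $|\mu/P-1|<c$, where it is $O(D_0^2P^4)$. Cauchy's formula gives

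$$
\Big(\mu\frac d{d\mu}\Big)^j(p-p_{\rm pert})=O(\mu^2\Delta_w^2) \tag{31}
$$

for every $j$. With $c_S^2=p'/(\mu p'')$ and $\varepsilon=\mu p'-p$, this proves (iii). In particular, $d\alpha_s/d\ln\mu=-9\alpha_s^2/2\pi+\dots$ yields

$$
c_S^2=\frac13-\frac{\alpha_s^2}{\pi^2}+O(\alpha_s^3\ln\alpha_s),\qquad
\delta=\frac{\alpha_s^2}{\pi^2}+O(\alpha_s^3\ln\alpha_s). \tag{32}
$$

This is the two-loop behavior that was unattainable in Ref. [8].

The pressure formula also survives a common current mass $m$. In that case $M_k=m+\sigma g$, and $18\sqrt{k^2+m^2}$ is subtracted in Eq. (6). Denote the potential by $\Omega_m$. Since $0\le F'\le2$,

$$
\Omega_m(\sigma,\Delta,\omega^*)\ge\Omega^*+\frac{\sigma^2}{4G_S}-18|\sigma|\int_kg\ \ge\ \Omega^*-C.
$$

For the opposite bound take $\sigma=0$, $\Delta=\Delta^*$ and any $\omega$, and let $N_\omega=\sum_r\omega_r^2/G_V^r$. Then $V_k^2\le CN_\omega/k^2$, so $2-F'\le C\Delta_k^2/k^2$ for $k>4\mu+CN_\omega^{1/4}$. The mass therefore raises $\Omega$ by at most $Cm^2(\mu^2+N_\omega^{1/2})$. Concavity bounds the massless potential by $\Omega^*-N_{\omega-\omega^*}/4$, and $N_{\omega^*}=O(\mu^4)$. Hence the mass changes $p$ by $O(\mu^2)$. This lies within the error term of Eq. (18), with $\Delta_F$ the massless gap, because $\alpha_s\Delta_F^2\to\infty$.

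## IV. Quark matter at neutron star densities

The new components need not spoil the phenomenology of the Gaussian model, whose quantities we label by $G$. For any fixed $\mu_0$ and all sufficiently large $\Lambda_*$,

$$
|p(\mu)-p^G(\mu)|\le C/\Lambda_*^2\qquad\text{for }0\le\mu\le\mu_0, \tag{33}
$$

with $C$ independent of $\Lambda_*$. The argument below applies with or without a common current mass. By Eq. (24), the CFL ansatz of Ref. [8] already minimizes the Gaussian potential over all diquark matrices.

To bound $\bar\Omega$ from above, take $B=0$ and the equilibrium values of $\sigma$ and $\Delta_G$ in the Gaussian model. The function $-Q_k$ is concave in $V_k$, so it lies below its tangent at $V_k^G$, whose slope is $\nu_k^G$. Maximizing the resulting quadratic function of $\omega$ gives

$$
\bar\Omega\le\bar\Omega^G+u(0)\Big(\int_k|\nu_k^G|\Big)^2. \tag{34}
$$

The last integral is bounded for $\mu\le\mu_0$.

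For the lower bound, take arbitrary $\sigma$, $\Delta_G$ and $B$. Set the new vector fields to zero, and let $\omega_G$ maximize $\Omega^G$. Since $|\nu_k|\le18$, Eq. (9) bounds $\omega_G$. Consequently $|\xi_\pm|\ge k/2$ above a fixed momentum.

The gradient of $Q_k$ with respect to $\Delta_k$ is bounded by $C\min(1,\|\Delta_k\|/\min_\pm|\xi_\pm|)$. Switching on $B$ therefore changes $Q_k$ by at most $C\|B_k\|$ below that momentum, and by at most $C(\|\Delta_G\|g\|B_k\|+\|B_k\|^2)/k$ above it. Equation (17) gives

$$
\sup_\omega\Omega\ge\sup_\omega\Omega^G+\frac N4-C\kappa(\Lambda_*)N-C(1+\|\Delta_G\|)\sqrt{v(0)N}. \tag{35}
$$

For large $\Lambda_*$ we have $C\kappa(\Lambda_*)<1/8$, and the terms containing $N$ are at least $-Cv(0)(1+\|\Delta_G\|^2)$.

Evaluating $\Omega^G$ at $\omega_G=0$ shows that $\sup_\omega\Omega^G\ge\|\Delta_G\|^2/8G_D-C$. Large $\|\Delta_G\|$ thus cannot lower the infimum, and $\bar\Omega\ge\bar\Omega^G-Cv(0)$. In particular, $\bar\Omega(0)$ is finite. Since $u(0)$ and $v(0)$ are $O(\Lambda_*^{-2})$, Eq. (33) follows.

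Both pressures are convex in $\mu$. The number and energy densities therefore also converge as $\Lambda_*\to\infty$, except at first order transitions of the Gaussian model. The quark EoS used for hybrid NSs in Refs. [8,9] is thus approximated arbitrarily well by a model that obeys the pressure formula in Eq. (18). The cost of a larger $\Lambda_*$ is a later onset of the asymptotic regime.

## V. Conclusions

A nonlocal NJL model with a fixed, ultraviolet finite interaction can agree quantitatively with weakly coupled QCD. The kernels (12)–(15) reproduce the perturbative pressure, speed of sound and interaction measure through four loops, and they accommodate any higher order. They also reproduce the CFL gap with its prefactor and the leading condensation pressure. The CFL state is the global mean-field minimum among homogeneous states with arbitrary scalar antitriplet condensates. Infinitely many form factors are necessary for this agreement.

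Finiteness is meant in the same sense as in Ref. [8], namely convergence of the mean-field integrals. The matching is asymptotic. We have not estimated the density at which it becomes accurate, and we claim no agreement at a specific chemical potential. The $O(\alpha_s)$ correction to the condensation pressure [21] and the frequency dependence of the QCD gap are not matched. The statements on the gap, the uniqueness of the ground state and the speed of sound are proved for massless quarks. Finite temperature and a separate strange quark mass remain to be treated.

## Appendix A: Solution of the mean-field equations

We measure momenta and energies in units of $k_F=Pe^z$ and mark the rescaled quantities by hats, with $\hat\nu=\nu/18$ and $\hat R=k_FR$. The kernels enter through

$$
\hat u(x)=\frac{w(k_Fx+\Lambda_*)}{(x+\Lambda_*/k_F)^2},\qquad
\hat v(x)=\frac{\kappa(k_Fx+\Lambda_*)}{(x+\Lambda_*/k_F)^2}.
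$$

Equation (16) implies

$$
|\hat v|+x|\hat v'|\le C\kappa\,x^{-2}(1+x^{-1/4}), \tag{A1}
$$

and the same bound for $\hat u$ with $\kappa^2$ in place of $\kappa$. Indeed, for $x>P^{-1/2}$ the running couplings are at most a constant times their values at $P$. For smaller $x$ they are bounded, while $x^{-1/4}>P^{1/8}$.

For $x\ge1$, Eq. (16) also shows that $\hat v$ and $\hat v'$ equal $\kappa x^{-2}$ and $-2\kappa x^{-3}$ up to factors $1+O(\kappa^2(1+\ln x))$. Therefore

$$
\frac1{\hat v(1)}=\frac1\kappa+O(\kappa),\qquad
\psi(x)\equiv\frac{\hat v(\max(x,1))}{\hat v(1)}=f_0+O(\kappa^2)\rho. \tag{A2}
$$

We parametrize the unknowns by two functions $h$, $\chi$ and a number $\tau$:

$$
\hat\Delta=D_0e^\tau f,\qquad f=f_0+h,\qquad \hat\xi_+=(x-1)(1+\chi),\qquad \hat\xi_-=2x-\hat\xi_+.
$$

They range over the complex ball

$$
\|h\|\equiv\sup|h/\rho|<\kappa^{1/2},\qquad \|\chi\|\equiv\sup|\chi|<\kappa^{3/2},\qquad |\tau|<\kappa^{1/4}. \tag{A3}
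$$

In this ball every squared quasiparticle energy has real part at least $c[(x-1)^2+D_0^2]$. The principal square roots are thus analytic, and

$$
|f|\le\frac C{(1+x)^{3/2}},\qquad |\hat R|\le\frac C{\sqrt{(x-1)^2+D_0^2}},\qquad
|\delta\hat\nu|\le\frac{CD_0^2\,(1+x)^{-3}}{(x-1)^2+D_0^2}.
$$

With $\hat U=6k_F^2U/\pi^2$, it follows that

$$
\int dy\,y^2|\delta\hat\nu|\le CD_0,\qquad \sup_x\int dy\,y^2|\hat U(x,y)\,\delta\hat\nu(y)|\le C\kappa^2D_0. \tag{A4}
$$

The right-hand sides of Eq. (10) become

$$
\begin{aligned}
\hat V(x)&=\hat V_G(x)+3\int_0^\infty dy\,y^2\,\hat u(\max(x,y))\,\hat\nu(y),\\
A(x)&=A_G(x)+\int_0^\infty dy\,y^2\,\hat v(\max(x,y))\,f(y)\hat R(y),
\end{aligned} \tag{A5}
$$

and the gap equation is $f=A$. The Gaussian terms $\hat V_G$ and $A_G$ equal $e^{-k_F^2x^2/\Lambda^2}$ times constants of order $1/P$, because ${\rm Re}\,k_F^2\ge cP^2$.

Consider the map $(h,\chi,\tau)\mapsto(\tilde h,\tilde\chi,\tilde\tau)$ defined by

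$$
\tilde\chi=\frac{\hat V(x)-\hat V(1)}{x-1},\qquad
f_0+\tilde h=A+\psi\,[1-A(1)],\qquad
\tilde\tau=\tau+\frac{A(1)-1}{2\hat v(1)}. \tag{A6}
$$

At a fixed point $A(1)=1$ and $f=A$. A fixed point therefore solves Eq. (10) with $\mu=k_F[1+\hat V(1)]$. We estimate the three components in turn.

*The vector field.* The derivative of the integral in $\hat V$ is $3\hat u'(x)\int_0^xy^2\hat\nu\,dy$. By Eq. (A1) it is bounded by $C\kappa^2(1+x^{-1/4})$, which is integrable at zero. The Gaussian term contributes $O(1/P)$ to $\tilde\chi$. Together with Eq. (A4), this gives

$$
\|\tilde\chi\|\le C\kappa^2,\qquad \hat V=O(\kappa^2),\qquad \hat V(1)=w(k_F)+O(\kappa^2D_0). \tag{A7}
$$

*The shape of the gap.* Equation (A6) can be written as

$$
f_0+\tilde h=\psi\,[1-A_G(1)]+A_G+\int_0^\infty dy\,y^2W(x,y)f\hat R, \tag{A8}
$$

where $W=\hat v(\max(x,y))-\hat v(1)\psi(x)\psi(y)$. This kernel vanishes when $x$ and $y$ lie on opposite sides of 1. With $x_>$ and $x_<$ the larger and the smaller argument,

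$$
\begin{aligned}
x,y<1:&\quad W=\hat v(x_>)-\hat v(1),& |W|&\le C\kappa\,(1-x_>)\,x_>^{-9/4},\\
x,y>1:&\quad W=\hat v(x_>)[1-\psi(x_<)],& |W|&\le C\kappa\,x_>^{-2}(1-1/x_<).
\end{aligned}
$$

Use $|\hat R|\le C/|y-1|$ and split the integral in Eq. (A8) at $y=x$. For $x<1$ it is at most $C\kappa(1-x)(1+|\ln(1-x)|)$. For $x>1$ it is at most

$$
C\kappa\Big[\frac{\sqrt x-1}{x^2}+\frac{x-1}{x^{5/2}}\Big(1+\ln\frac x{x-1}\Big)\Big].
$$

Both expressions are bounded by $C\kappa\rho(x)$. The Gaussian remainder $A_G-\psi A_G(1)$ vanishes at $x=1$ and is $O(1/P)\rho$. With Eq. (A2) we obtain

$$
\|\tilde h\|\le C\kappa. \tag{A9}
$$

*The amplitude of the gap.* We have $A(1)=\hat v(1)J+A_G(1)$, where $J=\int dy\,y^2\psi f\hat R$. Put $D=D_0e^\tau$ and split this integral at $|y-1|=d\equiv D_0^{1/2}$.

In the inner region, antiquarks contribute $O(d)$. For quarks we may set $y^2\psi f=1$, $\hat\xi_+=y-1$ and $\hat\Delta=D$, with relative error $O(\|\chi\|+d^{1/2})$. This region gives

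$$
\int_{-d}^dd\xi\Big[\frac{2/3}{\sqrt{\xi^2+D^2}}+\frac{1/3}{\sqrt{\xi^2+4D^2}}\Big]=2\ln\frac{2d}D-\frac23\ln2+O(D_0).
$$

In the outer region, $\hat R=|y-1|^{-1}+(y+1)^{-1}$ with relative error $O(\|\chi\|+D_0)$. Replacing $\psi$ and $f$ by $f_0$ costs $O(\|h\|+\kappa^2)$, since $\rho/|y-1|$ is integrable. This region gives

$$
\int_0^{1-d}\frac{2y^2\,dy}{1-y^2}+\int_{1+d}^\infty\frac{2\,dy}{y(y^2-1)}=-2-2\ln d+O(d).
$$

The integrals of the absolute values are $O(1/\kappa)$ in both regions. Adding the two parts and using the definition of $\kappa$ in Eq. (14),

$$
J=2\ln\frac{2^{2/3}}{eD}+O\Big(\|h\|+\frac{\|\chi\|}\kappa+\kappa^2\Big),\qquad 2\ln\frac{2^{2/3}}{eD}=\frac1\kappa-2\tau.
$$

The explicit $\tau$ cancels in Eq. (A6), and Eq. (A2) gives

$$
|\tilde\tau|\le C\big(\|h\|+\|\chi\|/\kappa+\kappa\big). \tag{A10}
$$

*The fixed point.* Rescale the three norms so that Eq. (A3) is the unit ball. By Eqs. (A7), (A9) and (A10), its image lies in a ball of radius $O(\kappa^{1/4})$. The map is analytic in $(z,h,\chi,\tau)$, because it consists of uniformly dominated integrals of analytic functions. By Cauchy's estimate its derivative is $O(\kappa^{1/4})$ on the ball of radius $1/2$, so it is a contraction there for large $P$.

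The iterates starting from $(0,0,0)$ converge uniformly in $z$ to a fixed point, which is therefore analytic in $z$. At the fixed point $\|h\|=O(\kappa)$ and $\|\chi\|=O(\kappa^2)$. Equation (A10) then gives $\tau=O(\kappa)$. This proves Eq. (20). The decay of $f$ and $\delta\hat\nu$ shows that the fields (9) have finite sums in Eq. (6).

For real $z$ all iterates are real, $\hat R>0$, and $W\ge0$ because $\hat v$ decreases. Since $A_G(1)<1$, Eq. (A8) preserves the property $f\ge0$. In the limit, $f\ge[1-A_G(1)]\psi>0$.

## Appendix B: Finitely many form factors

Assume Eq. (11), so that $\gamma(k)=kK(k,k)$ is integrable. Suppose that for all large $k_F$ there is a paired CFL solution with a regular Fermi surface, meaning $|\xi_\pm|\ge c|k\mp k_F|$. Let $\Delta_{\min}$ be its smallest quark excitation energy.

By Eq. (9) and the Cauchy–Schwarz inequality,

$$
\sum_r\frac{\Delta_r^2}{G_D^r}=24\int_kR_k\Delta_k^2\le24\int_kR_kK(k,k)\,\sum_r\frac{\Delta_r^2}{G_D^r}.
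$$

Hence $1\le(12/\pi^2)\int dk\,\gamma(k)\,kR_k$. Antiquarks, and quarks outside $k_F/2<k<2k_F$, contribute at most $Ck/(k+k_F)$ to $kR_k$. By dominated convergence their share of the integral vanishes as $k_F\to\infty$. Thus, for large $k_F$,

$$
1\le C\int_{k_F/2}^{2k_F}\frac{dk\,\gamma(k)\,k}{\max(c|k-k_F|,\Delta_{\min})}. \tag{B1}
$$

In fixed momentum units, let $\ell_j\ge0$ be an upper bound on $\ln(k_F/\Delta_{\min})$ for $2^j\le k_F\le2^{j+1}$. Averaging Eq. (B1) over this interval gives $1\le C(1+\ell_j)\int_{2^{j-1}}^{2^{j+2}}\gamma\,dk$. Summing over large $j$, we obtain

$$
\sum_j\frac1{1+\ell_j}<\infty. \tag{B2}
$$

The QCD gap would allow $\ell_j\propto\sqrt j$. A constant gap, or any gap above an inverse power of $k_F$, would allow $\ell_j\propto j$. Both contradict Eq. (B2).

Now assume that $U$ satisfies Eq. (11). Set $\sigma=\Delta=0$ and $\nu_k^0=18\,\theta(\mu-k)$. For every $\omega$ we have $18k-Q_k\le\nu^0_k(k-\mu+V_k)$. Maximizing over $\omega$ gives $\bar\Omega\le-p_{\rm free}+\langle\nu^0,U\nu^0\rangle$. Since $2U(k,q)\le U(k,k)+U(q,q)$,

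$$
1-\frac p{p_{\rm free}}\le\frac C\mu\int_0^\mu dk\,k^2U(k,k)+\frac C{\mu^4}. \tag{B3}
$$

The right-hand side is integrable with respect to $d\ln\mu$ at infinity, as is seen by exchanging the order of integration. The perturbative value $2\alpha_s/\pi\propto1/\ln\mu$ is not integrable. Such a model therefore cannot reproduce Eq. (1).
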